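\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\Zl}{\Z_{\ell}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\Fbar}{\bar{F}}
\newcommand{\kbar}{\bar{k}_{v}}
\newcommand{\Al}{A[\ell^{\infty}]}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\red}{red}
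\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Ef}{\End_{F}}
\newcommand{\rv}{\red_{v}}

\title{Reductions of grand orbits on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Fix a number field $F$, an abelian variety $A$ over $F$, and
$F$-morphisms $\varphi_{1},\ldots,\varphi_{s}$ from the variety $A$ to
itself. Thus $\varphi_{i}(z)=\alpha_{i}z+t_{i}$ with
$\alpha_{i}\in\Ef A$ and $t_{i}\in A(F)$. Let $\sim$ be the smallest
equivalence relation on $A(\Fbar)$ such that $z\sim\varphi_{i}(z)$ for all
$z$ and $i$; its classes are the {\it grand orbits}. For a single map
$\varphi$, the relation $x\sim y$ says that
$\varphi^{a}(x)=\varphi^{b}(y)$ for some $a,b\geq 0$. If the
$\varphi_{i}$ are automorphisms, the grand orbits are the orbits of the
group they generate.

At a place $v$ of good reduction, with residue field $k_{v}$, the same
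definition gives a relation $\sim$ on $A(\kbar)$, and the reduction map
$\rv$ sends equivalent points to equivalent points. We are interested in
the converse. Throughout, ``almost all'' means ``outside a set of Dirichlet
density zero''.

\begin{question}
If $x,y\in A(F)$ satisfy $\rv x\sim\rv y$ for almost all $v$, must
$x\sim y$?
\end{question}

When $y=0$ and the $\varphi_{i}$ are the translations by generators of a
subgroup $\Sigma$ of $A(F)$, this is Gajda's question whether membership
in $\Sigma$ can be detected by reductions. Weston \cite{Weston} proved in
that case that $x\in\Sigma+A(F)_{\tors}$ provided $\Ef A$ is commutative.
We extend his theorem from translations to arbitrary morphisms, with no
torsion ambiguity, and we determine exactly how far the extension goes.

\begin{mainthm}
For an abelian variety $A$ over a number field $F$ and an integer
$s\geq 1$, the following are equivalent.
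\begin{enumerate}
\item For all $F$-morphisms $\varphi_{1},\ldots,\varphi_{s}:A\to A$ and
all $x,y\in A(F)$, if $\rv x\sim\rv y$ for almost all $v$, then $x\sim y$.
\item Either $s=1$, or $\Ef A$ acts on $A(F)\otimes\Q$ through a
commutative ring.
\end{enumerate}
\end{mainthm}

The $\varphi_{i}$ are not assumed to commute, nor to be injective or
surjective. Under Weston's hypothesis, for example, reductions detect
membership in any subgroup of $A(F)$, and more generally in any orbit of
any group of $F$-automorphisms of the variety $A$. If $A(F)$ is Zariski
dense and $s\geq 2$, then Weston's hypothesis is also necessary for (1).

For translations, commutativity is known not to be necessary. Suppose that
$A$ is $F$-isogenous to $\prod A_{i}^{e_{i}}$, with the $A_{i}$ simple and
pairwise non-isogenous over $F$. Set $D_{i}=\Ef A_{i}\otimes\Q$ and
consider the condition
\begin{equation} \label{eq:star}
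e_{i}\leq\dim_{D_{i}}H_{1}\bigl(A_{i}(\CC),\Q\bigr)
\quad\text{whenever $A_{i}(F)$ is infinite.} \tag{$*$}
\end{equation}
Banaszak and Kraso\'n \cite{BK} obtained Weston's conclusion when this
inequality holds for all the simple factors over a finite extension of
$F$, an assumption which implies (\ref{eq:star}). The conclusion
$x\in\Sigma$ was proved by Jossen \cite{Jossen} for geometrically simple
$A$, by Perucca \cite{Perucca2} for cyclic $\Sigma$, and in
\cite{GG,Perucca2} under freeness assumptions over $\Ef A$. There are
counterexamples on powers of elliptic curves \cite{BK,JP}; see
\cite{Perucca3} for a survey. Under (\ref{eq:star}) we will describe, for
arbitrary $\varphi_{i}$, all the pairs $x,y$ whose reductions are
equivalent (Theorem~\ref{t:closure}). It follows that the question has an
affirmative answer for every virtually solvable group of automorphisms of
such an $A$ (Corollary~\ref{c:solv}). This contains Jossen's theorem and
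that of Banaszak and Kraso\'n.

Local-global questions for orbits were raised by Hsia and Silverman
\cite{HS}, who treat multiplication maps on abelian varieties among other
examples; see also \cite{AKNTVV}. Their Brauer--Manin condition is adelic,
so that one iterate has to work at any finite set of places
simultaneously. In our question the places are considered one at a time.
The work closest to the case $s=1$ is that of Bara\'nczuk \cite{Bar} and
Banaszak--Bara\'nczuk \cite{BB}, who prove local-global principles for the
intersection of an orbit with a subgroup, or with a second orbit, in groups
of Mordell--Weil type. For a single translation we recover Perucca's
theorem on cyclic subgroups.

Here is the argument when $\Ef A$ is commutative and the $\varphi_{i}$
generate a group $G$ of automorphisms. Suppose that $x\notin Gy$. A theorem
of Chevalley on congruences for units shows that $x$ and $y$ remain in
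different orbits in $A(F)/k$ for some $k$. We cannot expect $A(F)/k$ to be
a quotient of any one reduction of $A(F)$, since it may need too many
generators. However, the characteristic function of the orbit of $y$ in
$A(F)/k$ is a linear combination of $G$-averages of characters, so the
average of a single character $\chi$ already separates $x$ from $y$.
Kummer theory gives a positive density of places $v$ such that $\chi$
vanishes on $\ker\rv$. This kernel is stable under endomorphisms, so the
average of $\chi$ factors through $\rv$ as well. Hence
$\rv x\not\sim\rv y$.

Section~\ref{s:k} collects the Kummer theory that we use.
Section~\ref{s:m} is purely algebraic: there we convert grand orbits into
orbits of a group, and give a criterion for these to be closed.
Characters are matched with places in Section~\ref{s:r1}, and the
commutative case of the theorem follows in Section~\ref{s:r2}. A single
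map on an arbitrary abelian variety requires a different argument, given
in Section~\ref{s:r3}. The implication from (1) to (2) is proved in
Section~\ref{s:r4}.

\section{Kummer theory} \label{s:k}

\subsection{Notation} \label{s:k1}

Set $\O=\Ef A$. The algebras $K=\O\otimes\Q$ and
$K_{\ell}=\O\otimes\Ql$ are semisimple. We write $N=A(F)$,
$N_{\Q}=N\otimes\Q$ and $N_{\ell}=N\otimes\Ql$. Fix an embedding
$\Fbar\subseteq\CC$ and put
$$\Lambda=H_{1}\bigl(A(\CC),\Z\bigr),\quad V=\Lambda\otimes\Q,\quad
\Lambda_{\ell}=\Lambda\otimes\Zl,\quad V_{\ell}=\Lambda\otimes\Ql,$$
so that $\Al=V_{\ell}/\Lambda_{\ell}$. Let
$H_{\ell}=\Hom_{\O}(N,V_{\ell})$. We extend each $g\in H_{\ell}$ linearly
to $N_{\ell}$, and write $\bar{g}$ for its composition with
$V_{\ell}\to\Al$.

\begin{lemma} \label{l:generic}
Given finitely many non-zero elements of $N_{\Q}$ (resp.\ $N_{\ell}$),
there is a $g$ in $\Hom_{\O}(N,V)$ (resp.\ $H_{\ell}$) which vanishes on
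none of them. If $z\in N_{\Q}$ is non-zero, then
$\{g(z):g\in H_{\ell}\}$ has dimension at least two over $\Ql$.
\end{lemma}
\begin{proof}
The faithful $K$-module $V$ contains every simple $K$-module. The maps
vanishing on a given non-zero element therefore form a proper subspace,
and finitely many proper subspaces do not cover $\Hom_{\O}(N,V)$. The same
applies over $\Ql$. By semisimplicity the space in the last assertion is
$E\otimes\Ql$, where $E\subseteq V$ is the subspace killed by the
annihilator of $z$ in $K$. It is non-zero, and its dimension is even
because $E\otimes\R$ is a complex subspace of the Lie algebra $V\otimes\R$
of $A(\CC)$.
\end{proof}

\subsection{Prescribed reductions} \label{s:k2}

Let $v\nmid\ell$ be a place of good reduction and $w$ a place of $\Fbar$
above $v$. Reduction at $w$ identifies $\Al$ with the $\ell$-primary part
of the torsion group $A(\kbar)$. Projecting to that part, we obtain
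$\O$-linear maps
$$\rho_{w,\ell}:A(\Fbar)\to A(\kbar)\to\Al.$$
On torsion points, $\rho_{w,\ell}$ is the projection to the $\ell$-primary
component.

We need the following consequence of the Kummer theory of abelian
varieties, due in this form to Perucca \cite[Theorem 3.1]{Perucca1}.

\begin{theorem} \label{t:perucca}
Let $B$ be an abelian variety over $F$ and let $P\in B(\Fbar)$ be a point
such that the Zariski closure of $\Z P$ is connected. Fix $m\geq 1$. For a
set of places $v$ of $F$ of positive density, there is a place $w\mid v$
at which the reduction of $P$ has order prime to $m$.
\end{theorem}

The next proposition is a variant of \cite[Proposition 4.1]{Perucca1}.

\begin{proposition} \label{p:prescribe}
There are $\O$-linear maps $\tau_{\ell}:N\to\Al$, zero for all but
finitely many primes $\ell$, with the following property. Let $S$ be a
finite set of primes and let $g_{\ell}\in H_{\ell}$ for $\ell\in S$. Then
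for a set of places $v$ of positive density there is a $w\mid v$ such that
$$\rho_{w,\ell}|_{N}=\tau_{\ell}+\bar{g}_{\ell}\quad\text{for all }
\ell\in S.$$
\end{proposition}
\begin{proof}
Let the coordinates of $P=(P_{1},\ldots,P_{r})\in A^{r}(F)$ generate the
group $N$, and let $B$ be the identity component of the Zariski closure of
$\Z P$. A positive multiple of $P$ lies in the divisible group $B(\Fbar)$,
so there is a torsion point $Q$ with $P-Q\in B(\Fbar)$.

By Poincar\'e reducibility there is a matrix $\pi\in M_{r}(\O)$ which maps
$A^{r}$ onto $B$ and acts on $B$ as a non-zero integer $e$. Then
$\pi P=eP$ in $N_{\Q}^{r}$. It follows that
$g_{\ell}(P)\in\pi V_{\ell}^{r}$, and so $\bar{g}_{\ell}(P)\in B(\Fbar)$.
The point
$$P'=P-Q-\sum_{\ell\in S}\bar{g}_{\ell}(P)$$
thus lies in $B$. Since it differs from $P$ by a torsion point, it
generates a dense subgroup of $B$. By Theorem~\ref{t:perucca}, above a set
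of $v$ of positive density there are places $w$ with
$\rho_{w,\ell}(P')=0$ for all $\ell\in S$. This means that
$\rho_{w,\ell}(P)=Q_{\ell}+\bar{g}_{\ell}(P)$, where $Q_{\ell}$ is the
$\ell$-primary component of $Q$. The case $g_{\ell}=0$ shows that
$P\mapsto Q_{\ell}$ defines an $\O$-linear map $\tau_{\ell}$ on $N$, and
these maps have the required property.
\end{proof}

\subsection{Multiplicative congruences} \label{s:k3}

Let $B$ be a finite product of number fields, with maximal order
$\O_{B}$. For $\xi,\xi'\in B$ we write $\xi\equiv\xi'\pmod{k}$ if
$\xi-\xi'\in k\O_{B}\otimes\Zl$ for every $\ell\mid k$.

\begin{lemma} \label{l:chev}
Let $U$ be a finitely generated subgroup of $B^{\times}$ and fix
$b\geq 1$.
\begin{enumerate}
\item For each $e\geq 1$ there is a $k$ prime to $b$ such that every
$u\in U$ with $u\equiv 1\pmod{k}$ lies in $U^{e}$.
\item If $\xi\in B$ is congruent to an element of $U$ modulo each $k$
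prime to $b$, then $\xi\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $B$ is a field, (1) is Chevalley's theorem
\cite[Th\'eor\`eme 1]{Chevalley}. It therefore holds for the product $U'$
of the projections of $U$ to the factors of $B$. If $e'$ kills the torsion
of $U'/U$, then $(U')^{ee'}\cap U\subseteq U^{e}$, and (1) follows for
$U$.

In (2), the congruence modulo one large prime shows that
$\xi\in B^{\times}$. Let $U''$ be generated by $U$ and $\xi$, and enlarge
$b$ so that $U''$ consists of units away from $b$. By (1) for $U''$ we
have $\xi\in U\cdot(U'')^{e}$ for every $e$. As $U''/U$ is finitely
generated, $\xi\in U$.
\end{proof}

\section{Affine maps of modules} \label{s:m}

\subsection{Inverting the linear parts} \label{s:m1}

In this subsection a {\it module} is an abelian group $X$ with
endomorphisms $\alpha_{1},\ldots,\alpha_{s}$, not necessarily commuting.
Let $W(X)$ be the intersection of all subgroups $W$ such that
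$\alpha_{i}^{-1}(W)=W$ for every $i$, and set $X^{\flat}=X/W(X)$. The
$\alpha_{i}$ act injectively on $X^{\flat}$. A map of modules $X\to X'$
induces a map $X^{\flat}\to(X')^{\flat}$, since the inverse image of
$W(X')$ is one of the subgroups $W$.

We call $X$ {\it stable} if for each $i$ there is a $j$ with
$\alpha_{i}^{j}X=\alpha_{i}^{j+1}X$. In that case
\begin{equation} \label{eq:fitting}
X=\alpha_{i}X+\ker\alpha_{i}^{j},
\end{equation}
so the $\alpha_{i}$ are bijective on $X^{\flat}$. Finite modules are
stable. When the $\alpha_{i}$ lie in $\O$, so are $A(\Fbar)$, $A(\kbar)$
and $\Al$, by the descending chain condition on abelian subvarieties and
on subgroups of $\Al$.

Let $X$ be stable and fix $t_{1},\ldots,t_{s}\in X$. The maps
$\varphi_{i}(z)=\alpha_{i}z+t_{i}$ define a relation $\sim$ on $X$ as in
the introduction. They also generate a group $G$ of affine permutations of
$X^{\flat}$, whose linear parts form the group $U$ generated by the
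$\alpha_{i}$.

\begin{lemma} \label{l:flat}
Two elements of $X$ are equivalent if and only if their images in
$X^{\flat}$ lie in the same $G$-orbit.
\end{lemma}
\begin{proof}
It suffices to show that the equivalence classes are unions of cosets of
$W(X)$. Let $W$ be the subgroup of those $a\in X$ such that $z+a\sim z$
for all $z$. We check that $\alpha_{i}^{-1}(W)=W$. If $\alpha_{i}a\in W$,
then
$$z+a\sim\varphi_{i}(z)+\alpha_{i}a\sim\varphi_{i}(z)\sim z$$
for all $z$, so $a\in W$. In particular
$\ker\alpha_{i}^{j}\subseteq W$. Conversely, let $a\in W$ and $z\in X$. By
(\ref{eq:fitting}) we have $z\in\varphi_{i}(z')+W$ for some $z'$, whence
$$z+\alpha_{i}a\sim\varphi_{i}(z'+a)\sim z'+a\sim z'\sim
\varphi_{i}(z')\sim z.$$
Thus $\alpha_{i}a\in W$.
\end{proof}

Now let $N\subseteq X$ be a submodule which contains the $t_{i}$ and is
finitely generated as a group. Let $M$ be the smallest $U$-stable subgroup
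of $X^{\flat}$ containing the image of $N$; it is preserved by $G$. We
usually omit the map $N\to M$ from the notation.

\begin{lemma} \label{l:finite}
Let $Y$ be a module on which the $\alpha_{i}$ are injective, and let
$f:M\to Y$ be a map of modules. If $f(N)$ is finite, then $f(M)=f(N)$.
Consequently a map $M\to Y$ is determined by its values on $N$, and
$N\to M/kM$ is surjective for every $k\geq 1$.
\end{lemma}
\begin{proof}
Each $\alpha_{i}$ permutes the finite set $f(N)$ and is injective on $Y$.
Hence $f^{-1}(f(N))$ is $U$-stable, and must equal $M$. Apply this to the
difference of two maps, and to the map $M\to M/kM$.
\end{proof}

In particular the groups $M/kM$ are finite. From now on an abelian group
$M$ carries the topology defined by the subgroups $kM$ for $k\geq 1$.

\subsection{Averages of characters} \label{s:m2}

The sums used in the next proof are familiar from the duality between
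orbits on a finite abelian group and orbits on its dual; compare
\cite{DI}.

\begin{lemma} \label{l:average}
Let $G$ be a group of affine permutations of a finite abelian group $C$,
and let $x,y\in C$ lie in different orbits. There is a character
$\chi:C\to\Q/\Z$ such that $x\notin Gy+C'$ for every subgroup
$C'\subseteq\ker\chi$ which is stable under the linear parts of $G$.
\end{lemma}
\begin{proof}
Expand the characteristic function of $Gy$ in characters and average over
$G$. This writes it as a linear combination of the functions
$$\sigma_{\chi}(z)=\sum_{\gamma\in G}\exp\bigl(2\pi i\chi(\gamma z)\bigr).$$
Hence $\sigma_{\chi}(x)\neq\sigma_{\chi}(y)$ for some $\chi$. The function
$\sigma_{\chi}$ is invariant under $G$ and under translation by any $C'$
as in the statement, so it is constant on $Gy+C'$.
\end{proof}

\subsection{Closed orbits} \label{s:m3}

Let $U$ be a finitely generated abelian group, and let $M$ be a finitely
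generated $\Z[U]$-module with all $M/kM$ finite. As $\Z[U]$ is noetherian,
the $\Z$-torsion of any quotient of $M$ has finite exponent. In particular
$M_{\tors}$ injects into some $M/kM$ and is finite.

Any submodule $M'$ is closed, because a finitely generated module over a
finitely generated commutative ring is residually finite. If $e$ kills the
torsion of $M/M'$, then $ekM\cap M'\subseteq kM'$; thus $M$ induces on
$M'$ its own topology.

When $M$ is finitely generated over $\Z$, the following result and the use
of Chevalley's theorem to prove it belong to the theory of polycyclic
groups \cite{Segal}. We have to allow denominators.

\begin{proposition} \label{p:closed}
Assume further that $M\otimes\Q$ is a finite-dimensional semisimple
$\Q[U]$-module. Let $G$ be a subgroup of $M\rtimes U$ which surjects onto
$U$. Then every orbit of $G$ on $M$ is closed.
\end{proposition}
\begin{proof}
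Conjugating by a translation, we need only consider the orbit of $0$. The
translations in $G$ form a submodule of $M$, and the orbit is a union of
its cosets. After dividing by this submodule we may assume that $G$
consists of pairs $(c(u),u)$, one for each $u\in U$, where
$$c(uu')=c(u)+uc(u').$$
The orbit is $c(U)$. Let $x$ lie in its closure.

Write $M\otimes\Q=E_{0}\oplus E_{1}$, where $U$ acts trivially on $E_{0}$
and $E_{1}$ is a direct sum of non-trivial simple modules. On each of
these summands some $u'-1$ is invertible. The identity
$(u'-1)c(u)=(u-1)c(u')$ therefore gives a $z\in E_{1}$ such that
$$c(u)\in(u-1)z+E_{0}\quad\text{for all }u\in U.$$
The quotient $B$ of $\Q[U]$ by the annihilator of $z$ is a product,
possibly empty, of number fields. Let $\theta:U\to B^{\times}$ be the
natural map and $U_{1}$ its kernel. By semisimplicity there is a
$\Q[U]$-linear map $L:M\otimes\Q\to B$ with $L(E_{0})=0$ and $L(z)=1$.
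Then $1+L(c(u))=\theta(u)$, and $L(M)\subseteq\O_{B}[1/b]$ for some $b$.

It follows that $1+L(x)$ is congruent to an element of $\theta(U)$ modulo
every $k$ prime to $b$. By Lemma~\ref{l:chev}(2) it lies in $\theta(U)$.
After moving $x$ by an element of $G$ we may assume that $L(x)=0$.

We claim that $x$ is in the closure of $c(U_{1})$. Given $k$, let $e$ be
the exponent of the group of permutations of $M/kM$. Choose $k'$ prime to
$b$ as in Lemma~\ref{l:chev}(1) for $\theta(U)$ and $e$, and choose $u$
with $x\in c(u)+kk'M$. Then $\theta(u)\equiv 1\pmod{k'}$, so that
$u\in u_{1}U^{e}$ for some $u_{1}\in U_{1}$. Since $e$-th powers in $G$
act trivially on $M/kM$, we obtain $x\in c(u_{1})+kM$, as claimed.

Let $M_{0}$ be the inverse image of $E_{0}$ in $M$. This submodule
contains $c(U_{1})$, so $x$ lies in $M_{0}$ and in the closure of
$c(U_{1})$ there. Now $M_{0}$ is a finitely generated $\Z[U]$-module with
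finite torsion, and $U$ acts trivially on it modulo torsion. Hence $M_{0}$
is a finitely generated abelian group on which $U$ acts through a finite
quotient. Let $U_{2}\subseteq U_{1}$ be a subgroup of finite index acting
trivially on $M_{0}$. Then $c(U_{2})$ is a subgroup of $M_{0}$, and
$c(U_{1})$ is a finite union of its cosets. Subgroups of finitely
generated abelian groups are closed, so $x\in c(U_{1})$.
\end{proof}

\section{Reductions of grand orbits} \label{s:r}

We return to the morphisms $\varphi_{1},\ldots,\varphi_{s}$ of $A$ and
apply Section~\ref{s:m1} with $X=A(\Fbar)$ and $N=A(F)$. This defines $G$,
$U$ and $M\subseteq A(\Fbar)^{\flat}$. A place $w\mid v$ of good reduction
induces a map
$$r_{w}:M\to A(\kbar)^{\flat}$$
commuting with the $\varphi_{i}$. By Lemma~\ref{l:flat}, for $x,y\in N$ we
have
\begin{equation} \label{eq:dict}
x\sim y\iff x\in Gy,\qquad
\rv x\sim\rv y\iff x\in Gy+\ker r_{w},
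\end{equation}
the conditions on the right being read in $M$. We continue to write
$\rho_{w,\ell}$ for the induced map $A(\Fbar)^{\flat}\to\Al^{\flat}$. Its
restriction to $M$ factors through $r_{w}$, and $r_{w}$ has finite image
by Lemma~\ref{l:finite}.

\subsection{Characters and places} \label{s:r1}

Let $\eps\in K$ be the central idempotent for which $\eps K$ is the
product of the simple factors of $K$ acting non-trivially on $N_{\Q}$. The
simple module of the factor $M_{e_{i}}(D_{i})$ has multiplicity $e_{i}$ in
$K$ and multiplicity $\dim_{D_{i}}H_{1}(A_{i}(\CC),\Q)$ in $V$. Thus
(\ref{eq:star}) says that $\eps K$ embeds in $V$, or equivalently that it
embeds as a right module in the dual space $V^{*}$.

In the next proof we convert a linear form on $N$ into an $\O$-linear map.
This idea is Weston's \cite{Weston}, and the use of homology as the target
is due to Banaszak and Kraso\'n \cite{BK}. Here the conversion must also
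respect the torsion points and the passage from $X$ to $X^{\flat}$.

\begin{proposition} \label{p:char}
Assume {\rm (\ref{eq:star})}, and let $\chi:M\to\Q/\Z$ be a character of
finite order. For a set of places $v$ of positive density there is a
$w\mid v$ such that $\chi$ vanishes on $\ker r_{w}$.
\end{proposition}
\begin{proof}
Fix a prime $\ell$ dividing the order of $\chi$, and let
$\chi_{\ell}:M\to\Ql/\Zl$ be the $\ell$-component of $\chi$. We identify
the characters of $\Al$ with $\Hom_{\Zl}(\Lambda_{\ell},\Zl)\subseteq
V_{\ell}^{*}$, and let $Y_{0}$ be the $\Zl$-submodule of those which
factor through $\Al^{\flat}$. We will find $\lambda\in Y_{0}$ and
$g\in H_{\ell}$ with
\begin{equation} \label{eq:goal}
\lambda\circ(\tau_{\ell}+\bar{g})=\chi_{\ell}\quad\text{on }N.
\end{equation}
This suffices. Indeed, apply Proposition~\ref{p:prescribe} to all these
$\ell$ at once. For the resulting places $w$, the characters
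$\lambda\circ\rho_{w,\ell}$ and $\chi_{\ell}$ of $M$ have finite order and
agree on $N$. They are equal by Lemma~\ref{l:finite}, and the first one
vanishes on $\ker r_{w}$.

Call a linear form on a finite-dimensional $K_{\ell}$-module {\it bounded}
if it lies in a finitely generated $\Zl$-module $Y$ of linear forms with
$Y\alpha_{i}=Y$ for all $i$. Bounded forms make up a vector space, and
they pull back to bounded forms under $K_{\ell}$-linear maps. Let $\LL$ be
the space of bounded forms on $V_{\ell}$. We have $Y_{0}\subseteq\LL$,
since the $\alpha_{i}$ are bijective on $\Al^{\flat}$. Conversely, any $Y$
as above can be scaled into $\Hom_{\Zl}(\Lambda_{\ell},\Zl)$; its common
kernel $W\subseteq\Al$ then satisfies $\alpha_{i}^{-1}(W)=W$, so that
$Y\subseteq Y_{0}$. Thus $Y_{0}$ is a lattice in $\LL$.

Let $\fa$ be the right ideal $\{a\in K_{\ell}:\LL a=0\}$. We claim that
\begin{equation} \label{eq:L}
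\LL=\{\lambda\in V_{\ell}^{*}:\lambda\fa=0\}.
\end{equation}
A basis $\lambda_{1},\ldots,\lambda_{d}$ of $\LL$ embeds $K_{\ell}/\fa$ in
$(V_{\ell}^{*})^{d}$. If $\lambda\fa=0$, then by semisimplicity the map
$a\mapsto\lambda a$ extends to a $K_{\ell}$-linear map
$(V_{\ell}^{*})^{d}\to V_{\ell}^{*}$. Hence
$\lambda=\sum\lambda_{j}\circ\psi_{j}$ with
$\psi_{j}\in\End_{K_{\ell}}V_{\ell}$, and $\lambda$ is bounded. This
proves (\ref{eq:L}).

Extend $\chi_{\ell}$ to a homomorphism $A(\Fbar)^{\flat}\to\Ql/\Zl$, and
let $\lambda_{0}\in Y_{0}$ be its pullback to $\Al$. By
Proposition~\ref{p:prescribe} there is a place $w_{0}$ with
$\rho_{w_{0},\ell}|_{N}=\tau_{\ell}$. The character
$$\chi'=\chi_{\ell}-\lambda_{0}\circ\rho_{w_{0},\ell}$$
of $A(\Fbar)^{\flat}$ takes finitely many values on $M$, and it kills the
image of $A(\Fbar)_{\tors}$. That image is $U$-stable, being a union of
finite submodules. So for $u\in U$ we may view $\chi'\circ u$ as a
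homomorphism from the $\Q$-vector space $A(\Fbar)/A(\Fbar)_{\tors}$ to
$\Ql/\Zl$. It lifts uniquely to a homomorphism $h_{u}$ with values in
$\Ql$, because $\Ql$ is the inverse limit of $\Ql/\Zl$ under
multiplication by $\ell$. Uniqueness gives
$h_{u}\circ\alpha_{i}=h_{u\alpha_{i}}$.

Modulo $\Zl$, every $h_{u}(N)$ lies in the finite group $\chi'(M)$. The
forms induced by the $h_{u}$ on $N_{\ell}$ therefore span a finitely
generated $\Zl$-module, and the form $h$ induced by $h_{1}$ is bounded.
For each $K_{\ell}$-linear map $\iota:V_{\ell}\to N_{\ell}$ we get
$h\circ\iota\in\LL$. The images of such maps span $N_{\ell}$, since
$V_{\ell}$ is faithful; hence $h\fa=0$.

By (\ref{eq:star}) the right module $\eps K_{\ell}/\eps\fa$ embeds in
$V_{\ell}^{*}$, and by (\ref{eq:L}) the image of $\eps$ lies in $\LL$.
Thus the $\lambda\in\LL$ for which $a\mapsto\lambda a$ is injective on
$\eps K_{\ell}/\eps\fa$ form a non-empty Zariski open set. The
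$\lambda\in Y_{0}$ which agree with $\lambda_{0}$ on the finite group
$\tau_{\ell}(N)$ form a coset of a lattice in $\LL$, which is Zariski
dense. Choose $\lambda$ with both properties.

If $\lambda a=0$, then $\eps a\in\fa$, and so $ha=h\eps a=0$. The rule
$\lambda a\mapsto ha$ is therefore well defined, and it extends to a
$K_{\ell}$-linear map $V_{\ell}^{*}\to N_{\ell}^{*}$. The transpose
$g\in H_{\ell}$ satisfies $\lambda\circ g=h$. On $N$ we now have
$\lambda\circ\tau_{\ell}=\lambda_{0}\circ\rho_{w_{0},\ell}$ and
$\lambda\circ\bar{g}=\chi'$, which gives (\ref{eq:goal}).
\end{proof}

\subsection{Several maps} \label{s:r2}

\begin{theorem} \label{t:closure}
Assume {\rm (\ref{eq:star})}. For $x,y\in A(F)$ the following are
equivalent:
\begin{enumerate}
\item $\rv x\sim\rv y$ for almost all $v$;
\item $x$ lies in the closure of $Gy$ in $M$;
\item $\rv x\sim\rv y$ for every place $v$ of good reduction.
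\end{enumerate}
\end{theorem}
\begin{proof}
Since $r_{w}$ has finite image, (2) implies (3) by (\ref{eq:dict}), and
(3) clearly implies (1). Suppose that (2) fails, so that $x$ and $y$ lie
in different orbits in some finite group $M/kM$. Take $\chi$ as in
Lemma~\ref{l:average} and $w\mid v$ as in Proposition~\ref{p:char}. The
image of $\ker r_{w}$ in $M/kM$ is $U$-stable and is killed by $\chi$.
Hence $x\notin Gy+\ker r_{w}$. By (\ref{eq:dict}) we have
$\rv x\not\sim\rv y$ for a set of $v$ of positive density.
\end{proof}

\begin{proposition} \label{p:comm}
Assume that $\O$ acts on $N_{\Q}$ through a commutative ring. If
$x,y\in A(F)$ satisfy $\rv x\sim\rv y$ for almost all $v$, then $x\sim y$.
\end{proposition}
\begin{proof}
The algebra $\eps K$ is a product of number fields, so (\ref{eq:star})
holds. By Theorem~\ref{t:closure} and (\ref{eq:dict}) we must show that
$Gy$ is closed in $M$.

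Let $A'$ be the identity component of the Zariski closure of $N$. It is
stable under $\O$. Each $\alpha_{i}\alpha_{j}-\alpha_{j}\alpha_{i}$ kills
a subgroup of finite index in $N$, and hence kills $A'$. Since $A'(\Fbar)$
is a stable module, the $\alpha_{i}$ act as commuting automorphisms on its
image in $A(\Fbar)^{\flat}$.

Let $M'$ be the $U$-stable subgroup of $M$ generated by $A'(F)$. Then $U$
acts on $M'$ through a finitely generated abelian group $U'$, and $M'$ is
a finitely generated $\Z[U']$-module. If $e=[N:A'(F)]$, then
$eM\subseteq M'$. Thus $M'$ is open of finite index in $M$, the induced
topology is its own, and all $M'/kM'$ are finite. The image of $N_{\Q}$ in
$M\otimes\Q$ is finite-dimensional and stable under the $\alpha_{i}$,
hence under $U$; so $M'\otimes\Q=M\otimes\Q$ is a quotient of $N_{\Q}$.
It follows that $\Q[U']$ acts on it through a product of number fields. In
particular every subgroup of $U'$ acts semisimply.

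Let $G_{0}$ be the kernel of the action of $G$ on the finite set $M/M'$.
It acts on each coset of $M'$ by affine maps, whose linear parts form a
subgroup $U_{0}$ of finite index in $U'$. The module $M'$ is still
finitely generated over $\Z[U_{0}]$. By Proposition~\ref{p:closed} all
orbits of $G_{0}$ on $M$ are closed, and $Gy$ is a finite union of them.
\end{proof}

For automorphisms we can move the hypothesis from $\O$ to the group.

\begin{corollary} \label{c:solv}
Assume {\rm (\ref{eq:star})}, and let $G$ be a virtually solvable group of
$F$-automorphisms of the variety $A$. If $x,y\in A(F)$ satisfy
$\rv x\in\rv(Gy)$ for almost all $v$, then $x\in Gy$. In particular, if
$\Sigma$ is a subgroup of $A(F)$ and $\rv x\in\rv\Sigma$ for almost all
$v$, then $x\in\Sigma$.
\end{corollary}
\begin{proof}
Solvable subgroups of $\GL_{d}(\Z)$ are polycyclic by a theorem of Mal'cev
\cite[Chapter 2]{Segal}. Hence $G\subseteq N\rtimes\O^{\times}$ is
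virtually polycyclic, and we may take the $\varphi_{i}$ to be generators
of $G$. Then $M=N$. Let an element $z\mapsto\alpha z+t$ of $G$ act on
$N\oplus\Z$ by $(z,j)\mapsto(\alpha z+jt,j)$. The conjugacy class of
$(y,1)$ in $(N\oplus\Z)\rtimes G$ is $Gy\times\{1\}$. Non-conjugate
elements of a virtually polycyclic group remain non-conjugate in some
finite quotient \cite{Formanek}. Therefore $Gy$ is closed in $N$, and
Theorem~\ref{t:closure} applies.
\end{proof}

If $\O$ is commutative, then $N\rtimes\O^{\times}$ is solvable, so the
corollary applies to every $G$.

\subsection{A single map} \label{s:r3}

Now let $A$ be arbitrary and $s=1$; write $\varphi(z)=\alpha z+t$. Suppose
that $x,y\in A(F)$ satisfy $\rv x\sim\rv y$ for almost all $v$. For large
$j$ the image $\varphi^{j}(A)$ is a translate of an abelian subvariety on
which $\alpha$ is an isogeny. Replace $A$, $x$, $y$ by their images under
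$\varphi^{j}$, and take the new $y$ as origin. Since $\sim$ just says that
two forward orbits meet, neither the hypothesis nor the conclusion is
affected. We may thus assume that $\alpha$ is an isogeny and $y=0$. Set
$$c_{n}=\varphi^{n}(0)\in M\quad(n\in\Z),\qquad
J=\Q[\alpha]t\subseteq N_{\Q}.$$
We must show that $x=c_{n}$ in $M$ for some $n$.

The group $W(A(\Fbar))=\bigcup_{j}\ker\alpha^{j}$ is torsion. Hence
$M\otimes\Q=N_{\Q}$ and
$M_{\tors}\subseteq\bigoplus_{\ell}\Al^{\flat}$. Decompose
$\Lambda_{\ell}=\Lambda_{\ell}'\oplus\Lambda_{\ell}''$ with $\alpha$
bijective on the first summand and topologically nilpotent on the second,
and put $V_{\ell}'=\Lambda_{\ell}'\otimes\Q$. Then
$\Al^{\flat}=V_{\ell}'/\Lambda_{\ell}'$. For $g\in H_{\ell}$ let $g'$ be
its component in $V_{\ell}'$; we have $g'=g$ if $\ell\nmid\deg\alpha$.

Each $\tau_{\ell}$ is the restriction of some $\rho_{w,\ell}$. It
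therefore induces a map $\tau_{\ell}:M\to\Al^{\flat}$ with finite image,
which sends a torsion element to its $\ell$-component. By a {\it test} we
mean a family $\bg=(g_{\ell})_{\ell\in S}$ with $S$ finite and
$g_{\ell}\in H_{\ell}$. It defines a map with finite image
$$f_{\bg}=(\tau_{\ell}+g_{\ell}')_{\ell\in S}:
M\to\bigoplus_{\ell\in S}V_{\ell}'/\Lambda_{\ell}'.$$
The sequence $f_{\bg}(c_{n})$ is periodic, being an orbit of a permutation
of that image. We say that $n\in\Z$ {\it passes} $\bg$ if
$f_{\bg}(x-c_{n})=0$. By Proposition~\ref{p:prescribe},
Lemma~\ref{l:finite} and (\ref{eq:dict}), our hypothesis implies that
\begin{equation} \label{eq:pass}
\text{every test is passed by some integer.}
\end{equation}
This is the only form in which the hypothesis will be used.

\begin{lemma} \label{l:sep}
Given finitely many non-zero elements of $M$, there is a test $\bg$ such
that $f_{\bg}$ vanishes on none of them.
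\end{lemma}
\begin{proof}
For the torsion elements, take $g_{\ell}=0$ at the primes dividing their
orders. Choose a further prime $\ell\nmid\deg\alpha$ with
$\tau_{\ell}=0$. By Lemma~\ref{l:generic} some $g\in H_{\ell}$ is non-zero
on all the remaining elements, and we take $g_{\ell}=\ell^{-j}g$ with $j$
large.
\end{proof}

\begin{lemma} \label{l:unip}
If {\rm (\ref{eq:pass})} holds and $\alpha$ is unipotent on $J$, then
$x=c_{n}$ for some $n$.
\end{lemma}
\begin{proof}
If $J=0$, there are only finitely many elements $x-c_{n}$, and one of them
is zero by Lemma~\ref{l:sep}. Assume that $J\neq 0$. Put $\nu=\alpha-1$,
let $d\geq 0$ be maximal with $\nu^{d}t\neq 0$ in $N_{\Q}$, and set
$t_{0}=\nu^{d}t$. In $N_{\Q}$ we have $c_{n}=c(n)$, where $c$ is the
polynomial
$$c(u)=\sum_{i=0}^{d}\binom{u}{i+1}\nu^{i}t.$$
Note that $\nu^{d}c(u)=ut_{0}$. Choose $e\geq 1$ which kills every
$\tau_{\ell}(M)$ and is a period of every sequence $\tau_{\ell}(c_{n})$.
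If $n$ passes a test whose member at $\ell$ is $\ell^{-j}g$, then
\begin{equation} \label{eq:approx}
e\,g'\bigl(x-c(n)\bigr)\in\ell^{j}\Lambda_{\ell}'.
\end{equation}

We first determine $x$ modulo torsion. Fix $\ell\nmid\deg\alpha$ and let
$g\in H_{\ell}$. Letting $j\to\infty$ in (\ref{eq:approx}) and using the
compactness of $\Zl$, we find $u(g)\in\Zl$ with $g(x)=g(c(u(g)))$. In
particular
$$g(\nu^{d}x)=u(g)\,g(t_{0}).$$
Thus $g(t_{0})\mapsto g(\nu^{d}x)$ is a well-defined linear map on
$\{g(t_{0}):g\in H_{\ell}\}$ which preserves every line. It is
multiplication by a scalar $u_{0}$. By Lemma~\ref{l:generic} we have
$\nu^{d}x=u_{0}t_{0}$, and so $u_{0}\in\Q$. Whenever $g(t_{0})\neq 0$ we
must have $u(g)=u_{0}$. Such $g$ span $H_{\ell}$, whence $x=c(u_{0})$ in
$N_{\Q}$.

Next let $\ell$ be any prime and let $g\in H_{\ell}$ satisfy
$g(t_{0})\neq 0$. Since $\alpha$ is unipotent on $J$, we have $g'=g$ on
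$J$. Applying $\nu^{d}$ to (\ref{eq:approx}) gives
\begin{equation} \label{eq:close}
e(n-u_{0})\,g(t_{0})\in\ell^{j}\Lambda_{\ell}.
\end{equation}
As $j$ is arbitrary, $u_{0}\in\Zl$. This holds for all $\ell$, so $u_{0}$
is an integer and $z=x-c_{u_{0}}$ is a torsion element of $M$.

It remains to show that $\tau_{\ell}(z)=0$ for each prime $\ell$. Let $S$
be the set of primes dividing $e\ell$, and for $q\in S$ choose any
$g_{q}\in H_{q}$ with $g_{q}(t_{0})\neq 0$. Let $u_{0}+m_{j}$ pass the
test $(q^{-j}g_{q})_{q\in S}$. By (\ref{eq:close}), $q^{-j}m_{j}$ is
$q$-adically bounded as $j\to\infty$. In particular $e\mid m_{j}$ for
large $j$, and the condition at $\ell$ then reads
$$\tau_{\ell}(z)=\ell^{-j}g_{\ell}\bigl(c(u_{0}+m_{j})-c(u_{0})\bigr)
\quad\text{in }V_{\ell}'/\Lambda_{\ell}'.$$
Let $\omega\in J$ be the derivative of $c$ at $u_{0}$, so that
$\nu^{d}\omega=t_{0}$. Since $\ell^{-j}m_{j}^{2}\to 0$ in $\Ql$, the right
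side equals $\ell^{-j}m_{j}g_{\ell}(\omega)$ for large $j$.

Set $E=\{g(\omega):g\in H_{\ell}\}\subseteq V_{\ell}'$. We have shown that
$\tau_{\ell}(z)$ lies in the image of the line $\Ql a$ for every $a\in E$
outside the proper subspace $E\cap\ker\nu^{d}$. By Lemma~\ref{l:generic},
$\dim E\geq 2$. After a small perturbation, a $\Zl$-basis of
$E\cap\Lambda_{\ell}'$ avoids that subspace. The lines through two members
of such a basis have images in $V_{\ell}'/\Lambda_{\ell}'$ which meet only
in zero. Therefore $\tau_{\ell}(z)=0$.
\end{proof}

\begin{proposition} \label{p:single}
Let $A$ be any abelian variety over $F$ and let $s=1$. If $x,y\in A(F)$
satisfy $\rv x\sim\rv y$ for almost all $v$, then $x\sim y$.
\end{proposition}
\begin{proof}
We make the reductions above. The cyclic $\Q[\alpha]$-module $J$ has only
finitely many minimal submodules, so Lemma~\ref{l:generic} provides a
$g\in\Hom_{\O}(N,V)$ which is injective on $J$. Let $\mu$ be the minimal
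polynomial of $\alpha$ on $J$, let $B$ be the quotient of
$\Q[T]/((T-1)\mu)$ by its nilradical, and let $\theta\in B^{\times}$ be the
image of $T$. The map $J\to B$ sending $p(\alpha)t$ to
$(\theta-1)p(\theta)$ is well defined and takes $c_{n}$ to $\theta^{n}-1$.
Hence there is a $\Q$-linear map $L:V\to B$ such that
$$1+L(g(c_{n}))=\theta^{n}\quad\text{for all }n\in\Z.$$
Set $\xi=1+L(g(x))$.

Choose $b$ divisible by $\deg\alpha$ and by all $\ell$ with
$\tau_{\ell}\neq 0$, and such that $L(\Lambda)$ and $\theta^{\pm 1}$ lie
in $\O_{B}[1/b]$. If $k$ is prime to $b$ and $n$ passes the test
$(g/k)_{\ell\mid k}$, then $g(x-c_{n})\in k\Lambda_{\ell}$ for all
$\ell\mid k$, so $\xi\equiv\theta^{n}\pmod{k}$. By Lemma~\ref{l:chev}(2)
we have $\xi=\theta^{n_{0}}$ for some $n_{0}$.

Now let $\bg=(g_{\ell})_{\ell\in S}$ be any test and let $e\geq 1$. Take
$k$ as in Lemma~\ref{l:chev}(1) for the group $\theta^{\Z}$ and the
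exponent $e$, with $k$ prime to $b$ and to the primes in $S$. Adjoining
$(g/k)_{\ell\mid k}$ to $\bg$, we see that $\bg$ is passed by an integer
$n$ with
\begin{equation} \label{eq:pin}
\theta^{n-n_{0}}\in\theta^{e\Z}.
\end{equation}

If $\theta$ has infinite order, take $e$ to be a period of the sequence
$f_{\bg}(c_{n})$. Then $n\equiv n_{0}\pmod{e}$, so $n_{0}$ passes $\bg$.
As $\bg$ was arbitrary, $x=c_{n_{0}}$ by Lemma~\ref{l:sep}.

If $\theta$ has finite order $h$, we may assume that $n_{0}\geq 0$. Taking
$e=h$ in (\ref{eq:pin}) shows that every test is passed by some
$n\equiv n_{0}\pmod{h}$. Replace $\varphi$ by $\varphi^{h}$ and move the
origin to $\varphi^{n_{0}}(0)$. This changes neither $M$ nor the maps
$f_{\bg}$, and it replaces $x-c_{n}$ by $x-c_{n_{0}+hn}$. Thus
(\ref{eq:pass}) still holds. The new $J$ is contained in the old one, on
which $\alpha^{h}$ is unipotent. Lemma~\ref{l:unip} completes the proof.
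\end{proof}

\subsection{Counterexamples} \label{s:r4}

We will use two theorems about a connected, simply connected, $\Q$-simple
semisimple group $\GG\subseteq\GL_{d}$ over $\Q$. By Tits
\cite[Theorem 3]{Tits}, every Zariski dense subgroup of $\GG(\Q)$ contains
a Zariski dense free subgroup of rank two. By the strong approximation
theorem of Nori and Weisfeiler (\cite{Nori,Weisfeiler}; see
\cite[Theorem 5.1]{Nikolov}), a Zariski dense subgroup of $\GG(\Z[1/m])$
has open closure in $\prod_{\ell\nmid m}\GG(\Zl)$.

\begin{proposition} \label{p:counter}
Suppose that the action of $\O$ on $N_{\Q}$ is not commutative. Then there
are $\varphi_{1},\varphi_{2}\in\O$ and $x,y\in A(F)$ such that
$x\not\sim y$, although $\rv x\sim\rv y$ at every place of good reduction.
\end{proposition}
\begin{proof}
Some non-commutative simple factor $D$ of $K$ acts faithfully on
$N_{\Q}$.

Suppose first that $D$ is not a division algebra. Then there are
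$\nu\in\O$ and $z\in N$ with $\nu^{2}=0$ and $\nu z$ of infinite order.
Take
$$\varphi_{1}=2,\qquad\varphi_{2}=1+\nu,\qquad x=2z+\nu z,\qquad y=2z.$$
If $\rv(\nu z)$ has order $2^{a}(2b-1)$, then $\varphi_{1}^{a}(x)$ and
$\varphi_{1}^{a}\varphi_{2}^{b}(y)$ have the same reduction. On the other
hand, $x\sim y$ would give $2z+\nu z=2^{a}(2z+2b\nu z)$ in $N_{\Q}$ for
some $a,b\in\Z$. Applying $\nu$ forces $a=0$, and then $2b=1$, which is
impossible.

Suppose now that $D$ is a division algebra. Let $\GG$ be the restriction
of scalars to $\Q$ of the reduced norm one group $\SL_{1}(D)$; its
rational points are Zariski dense. We regard them as elements of
$K^{\times}$ which are $1$ in the other factors, and we use left
multiplication on the lattice $\O$ to embed $\GG$ in some $\GL_{d}$. Choose
$a,b\in\GG(\Q)$ freely generating a Zariski dense subgroup, and $m\geq 2$
with $a^{\pm 1},b^{\pm 1}\in m^{-1}\O$. The commutator subgroup $\Delta$
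of $\langle a,b\rangle$ is again Zariski dense. Its closure in
$\prod_{\ell\nmid m}\GG(\Zl)$ therefore has finite index, and contains
$a^{h}$ for some $h\geq 1$. Choose $y\in N$ whose $D$-component in
$N_{\Q}$ is non-zero, and take
$$\varphi_{1}=m^{2}a,\qquad\varphi_{2}=m^{2}b,\qquad x=m^{2h}y.$$
Since scalars cancel in commutators, $\Delta$ lies in the subgroup of
$K^{\times}$ generated by $\varphi_{1}$ and $\varphi_{2}$.

Let $v$ be a place of good reduction and put $C=\rv N$. The $\varphi_{i}$
lie in $m\O$ and are invertible in $\O[1/m]$, so $C^{\flat}$ is the
prime-to-$m$ part of $C$. Some $\delta\in\Delta$ acts on $C^{\flat}$ as
$a^{h}$ does, and then $\varphi_{1}^{h}\delta^{-1}$ acts as $m^{2h}$. By
Lemma~\ref{l:flat}, $\rv x\sim\rv y$.

If $x\sim y$, then $x=\gamma(\varphi_{1},\varphi_{2})y$ in $N_{\Q}$ for
some word $\gamma$ in two letters and their inverses. Let $j$ be the sum
of its exponents. As $D$ is a division algebra, we obtain
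$m^{2h}=m^{2j}\gamma(a,b)$ in $D$. Taking reduced norms gives $j=h$, so
$\gamma(a,b)=1$. Since $a$ and $b$ are free generators, this forces $j=0$,
contrary to $h\geq 1$.
\end{proof}

Propositions~\ref{p:comm} and~\ref{p:single} show that (2) implies (1) in
the main theorem. Proposition~\ref{p:counter} gives the converse, since
for $s>2$ we may repeat one of the two maps.

\begin{thebibliography}{99}

\bibitem{AKNTVV}
E.~Amerik, P.~Kurlberg, K.~Nguyen, A.~Towsley, B.~Viray and J.~F.~Voloch,
{\it Evidence for the dynamical Brauer--Manin criterion},
Exp.\ Math.\ {\bf 25} (2016), 54--65.

\bibitem{BB}
G.~Banaszak and S.~Bara\'nczuk,
{\it On reduction maps and arithmetic dynamics of Mordell--Weil type
groups}, Acta Arith.\ {\bf 210} (2023), 155--174.

\bibitem{BK}
G.~Banaszak and P.~Kraso\'n,
{\it On arithmetic in Mordell--Weil groups},
Acta Arith.\ {\bf 150} (2011), 315--337.

\bibitem{Bar}
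S.~Bara\'nczuk,
{\it On a dynamical local-global principle in Mordell--Weil type groups},
Expo.\ Math.\ {\bf 35} (2017), 206--211.

\bibitem{Chevalley}
C.~Chevalley, {\it Deux th\'eor\`emes d'arithm\'etique},
J.\ Math.\ Soc.\ Japan {\bf 3} (1951), 36--44.

\bibitem{DI}
P.~Diaconis and I.~M.~Isaacs,
{\it Supercharacters and superclasses for algebra groups},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 360} (2008), 2359--2392.

\bibitem{Formanek}
E.~Formanek, {\it Conjugate separability in polycyclic groups},
J.\ Algebra {\bf 42} (1976), 1--10.

\bibitem{GG}
W.~Gajda and K.~G\'ornisiewicz,
{\it Linear dependence in Mordell--Weil groups},
J.\ Reine Angew.\ Math.\ {\bf 630} (2009), 219--233.

\bibitem{HS}
L.-C.~Hsia and J.~H.~Silverman,
{\it On a dynamical Brauer--Manin obstruction},
J.\ Th\'eor.\ Nombres Bordeaux {\bf 21} (2009), 235--250.

\bibitem{Jossen}
P.~Jossen,
{\it Detecting linear dependence on an abelian variety via reduction
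maps}, Comment.\ Math.\ Helv.\ {\bf 88} (2013), 323--352.

\bibitem{JP}
P.~Jossen and A.~Perucca,
{\it A counterexample to the local-global principle of linear dependence
for abelian varieties},
C.\ R.\ Math.\ Acad.\ Sci.\ Paris {\bf 348} (2010), 9--10.

\bibitem{Nikolov}
N.~Nikolov, {\it Strong approximation methods in group theory},
lecture notes, arXiv:0803.4165.

\bibitem{Nori}
M.~V.~Nori, {\it On subgroups of $\GL_{n}({\mathbf F}_{p})$},
Invent.\ Math.\ {\bf 88} (1987), 257--275.

\bibitem{Perucca1}
A.~Perucca,
{\it Prescribing valuations of the order of a point in the reductions of
abelian varieties and tori}, J.\ Number Theory {\bf 129} (2009), 469--476;
numbering as in arXiv:0712.2812.

\bibitem{Perucca2}
A.~Perucca,
{\it On the problem of detecting linear dependence for products of abelian
varieties and tori}, Acta Arith.\ {\bf 142} (2010), 119--128.

\bibitem{Perucca3}
A.~Perucca, {\it The problem of detecting linear dependence},
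Riv.\ Mat.\ Univ.\ Parma {\bf 10} (2019), 99--116.

\bibitem{Segal}
D.~Segal, {\it Polycyclic groups}, Cambridge Tracts in Mathematics 82,
Cambridge University Press, 1983.

\bibitem{Tits}
J.~Tits, {\it Free subgroups in linear groups},
J.\ Algebra {\bf 20} (1972), 250--270.

\bibitem{Weisfeiler}
B.~Weisfeiler,
{\it Strong approximation for Zariski-dense subgroups of semi-simple
algebraic groups}, Ann.\ of Math.\ {\bf 120} (1984), 271--315.

\bibitem{Weston}
T.~Weston,
{\it Kummer theory of abelian varieties and reductions of Mordell--Weil
groups}, Acta Arith.\ {\bf 110} (2003), 77--88.

\end{thebibliography}

\end{document}
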